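\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\newcommand{\p}[1]{\medskip\noindent{\em #1}}

\title[Short geodesics without 3-manifolds]{Short geodesics in moduli space, without 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leininger and Margalit proved that along any closed Teichm\"uller geodesic of length at most $L/g$ in the moduli space $\M_g$, the systole is bounded above and below in terms of $L$ alone. We give a short proof, based on the pigeonhole principle and a commutator estimate in the hyperbolic plane. The bounds are explicit, and the upper one is logarithmic in $L$. We also give direct proofs of their two polynomial estimates for the number of these geodesics.
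\end{abstract}

\maketitle

\section{Introduction}

For $g\geq 1$, we write $\M_g$ for the moduli space of closed Riemann surfaces of genus $g$, with its Teichm\"uller metric. Following Leininger and Margalit \cite{LM}, we call a closed geodesic in $\M_g$ \emph{$L$-short} if its length is at most $L/g$, and we write $\G_g(L)$ for the set of these geodesics. This set is finite, by work of Arnoux--Yoccoz \cite{AY} and Ivanov \cite{Iv}. Examples of Penner \cite{Pe2} show that once $L$ is large it is nonempty in every genus.

The \emph{systole} $\sys(X)$ of $X\in\M_g$ is the length of a shortest essential closed curve in the hyperbolic metric, or in the flat metric of area one if $g=1$. For an interval $I$, set
\[ \M_{g,I}=\{X\in\M_g \mid \sys(X)\in I\}. \]
Our main purpose is to give a simple proof of the following theorem. Apart from the values of the constants, it is \cite[Theorem 1.1]{LM}.

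\begin{theorem}\label{T:location}
Let $L>0$, and set
\[ \epsilon_1=e^{-6L} \quad\text{and}\quad \epsilon_2=24+24\log(2+12L). \]
For every $g\geq 1$, every $L$-short geodesic in $\M_g$ is contained in $\M_{g,[\epsilon_1,\epsilon_2]}$.
\end{theorem}

The proof occupies Sections~\ref{S:lengths} and~\ref{S:location}. The remaining sections are independent of these, and reprove the two counting theorems of \cite{LM}.

\begin{theorem}\label{T:count}
For each $L>0$, some polynomial $P_L$ satisfies $|\G_g(L)|\leq P_L(g)$ for all $g\geq 1$.
\end{theorem}

\begin{theorem}\label{T:count2}
For each integer $d>0$, there are a number $L>0$ and a degree $d$ polynomial $Q_d$ with positive leading coefficient that satisfy $|\G_g(L)|\geq Q_d(g)$ for all $g\geq 1$.
\end{theorem}

\noindent{\bf Short geodesics and quasiconformal maps.}
As in \cite{LM}, we identify closed geodesics in $\M_g$ with conjugacy classes of pseudo-Anosov mapping classes of the closed surface $S_g$ (Anosov classes when $g=1$); see \cite{FM} for background. A class $\phi$ with dilatation $\lambda$ translates its axis in Teichm\"uller space by $\log\lambda$, and this axis covers the corresponding geodesic. Teichm\"uller distance is half the logarithm of the optimal quasiconformal constant. Hence, for each $X$ on the axis, $\phi$ is represented by a $\lambda^2$-quasiconformal map $f:X\to X$. If the geodesic is $L$-short, the first $g$ iterates of $f$ are therefore all $e^{2L}$-quasiconformal.

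\bigskip

\noindent{\bf Short geodesics and 3-manifolds.}
The difficult part of Theorem~\ref{T:location} is the upper bound. The proof in \cite{LM} starts from the theorem of Farb--Leininger--Margalit \cite{FLM} that short geodesics give only finitely many mapping tori once the singular orbits are removed; see also \cite{Ag}. It then uses the fibered face theory of Thurston and Fried, McMullen's families of quadratic differentials \cite{Mc}, and an induction on cusps through the hyperbolic Dehn surgery theorem. It gives no value for $\epsilon_2$, and we know of no other proof in the literature. Theorem~\ref{T:count} is also deduced in \cite{LM} from the finiteness theorem. Theorem~\ref{T:count2} is proved with fibered faces, as is its refinement by Agol--Leininger--Margalit \cite{ALM}, in which $L$ is smaller than ours.

We use none of these tools. Since $X$ has area less than $4\pi g$, every point returns near itself under an iterate of $f$ of bounded distortion. If the systole is large, any two such returns commute. We use this to produce a single lift of a power of $f$ that commutes with all of $\pi_1(X)$, which is impossible.

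\bigskip

\noindent{\bf Sources of the ideas.}
The argument just described is modeled on the commutator arguments of Zassenhaus and Kazhdan--Margulis \cite{KM} for discrete groups. The easy lower bound in Theorem~\ref{T:location} is proved as in \cite{LM}. For Theorem~\ref{T:count}, we follow \cite{FLM} in applying an inequality of Ham--Song \cite{HS} to a small Markov partition. We then count the \emph{geometric types} of Bonatti--Langevin \cite{BL} instead of 3-manifolds. Cruz Diaz \cite{CD} showed that the geometric type determines a pseudo-Anosov map up to conjugacy, and we include a short proof. The examples for Theorem~\ref{T:count2} are variants of Penner's \cite{Pe2}; circulant curve systems were used in a similar way by Liechti--Strenner \cite{LS}.

\section{Lengths and lifts}\label{S:lengths}

Here we record the standard facts needed for Theorem~\ref{T:location}. All hyperbolic metrics have curvature $-1$.

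\p{Distortion of distances.} The upper bound requires only the following form of the quasiconformal Schwarz lemma; see \cite[Theorem 11.2]{Vu} or \cite[Theorem 5.1]{EMM}.

\begin{theorem}\label{T:schwarz}
If $h:\HH\to\HH$ is a $K$-quasiconformal homeomorphism, then for all $x,y\in\HH$ we have
\[ \dist(hx,hy)\leq K\bigl(\dist(x,y)+\log 4\bigr). \]
\end{theorem}

\p{Lengths of curves.} The lower bound requires two facts about a closed hyperbolic surface. Wolpert's inequality \cite[Lemma 3.1]{Wo} says that a $K$-quasiconformal map multiplies the geodesic length of a homotopy class by at most $K$. The collar lemma \cite[Corollary 4.1.2]{Bu} implies that if two simple closed geodesics cross, then one of them is longer than $2\sinh^{-1}(1)>1$.

\p{The group of lifts.} Let $f$ be a homeomorphism of a closed hyperbolic surface $X=\HH/\Gamma$ that represents a pseudo-Anosov class with dilatation $\lambda$. The lifts to $\HH$ of all powers of $f$ form a group $G$. We say that a lift of $f^n$ has \emph{degree} $n$. This defines a homomorphism $\deg:G\to\Z$ with kernel $\Gamma$.

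\begin{lemma}\label{L:centralizer}
No nonzero power of $f$ fixes the free homotopy class of an essential closed curve. In particular, an element of $G$ of nonzero degree commutes with no nontrivial element of $\Gamma$.
\end{lemma}

\begin{proof}
The intersection numbers of an essential closed curve with the two invariant measured foliations are not both zero, and $f^n$ multiplies them by $\lambda^n$ and $\lambda^{-n}$. This gives the first statement. If a lift of $f^n$ commutes with $\gamma\in\Gamma$, then $f^n$ fixes the free homotopy class of $\gamma$, which gives the second.
\end{proof}

\section{Location of short geodesics}\label{S:location}

We now prove Theorem~\ref{T:location}. Let $X$ be a point on an $L$-short geodesic in $\M_g$. As explained in the introduction, there is a $\lambda^2$-quasiconformal map $f:X\to X$ representing a pseudo-Anosov class, where $\log\lambda\leq L/g$. We must show that $\epsilon_1\leq\sys(X)\leq\epsilon_2$.

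If $g=1$, we can take $f$ to be linear, with norm $\lambda$. A shortest lattice vector and its image are independent, so $1\leq\lambda\sys(X)^2$. An open disk of diameter $\sys(X)$ embeds in $X$, so $\sys(X)<2$. These bounds suffice, and so we assume from now on that $g\geq 2$. Propositions~\ref{P:thick} and~\ref{P:thin} give the two inequalities.

\begin{proposition}\label{P:thick}
We have $\sys(X)\geq e^{-6L}$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a shortest closed geodesic; it is simple. By Lemma~\ref{L:centralizer}, the curves $\alpha,f(\alpha),\dots,f^{3g-3}(\alpha)$ give $3g-2$ distinct simple closed geodesics. At most $3g-3$ such geodesics can be pairwise disjoint, so two of them cross, and one of those is longer than $1$. By Wolpert's inequality, its length is at most $\lambda^{6g}\sys(X)\leq e^{6L}\sys(X)$.
\end{proof}

\begin{proposition}\label{P:thin}
We have $\sys(X)\leq 24+24\log(2+12L)$.
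\end{proposition}

\begin{proof}
Write $X=\HH/\Gamma$, let $G$ be the group of lifts, and set
\[ N=\lfloor g/(3L)\rfloor \quad\text{and}\quad r=\cosh^{-1}(1+6L)\leq\log(2+12L). \]
An element $h\in G$ with $|\deg h|\leq N$ is quasiconformal with constant $\lambda^{2N}\leq e^{2/3}<2$. By Theorem~\ref{T:schwarz}, it satisfies
\begin{equation}\label{E:lip}
\dist(hx,hy)\leq 2\dist(x,y)+3 \qquad\text{for all } x,y\in\HH.
\end{equation}
Say that $h\in G$ is \emph{small at} $x\in\HH$ if
\[ 1\leq\deg h\leq N \quad\text{and}\quad \dist(x,hx)<4r+3. \]
Suppose, for a contradiction, that $\sys(X)>24r+24$.

\p{Step 1: At every point $x$, some element is small.}
Let $p$ be the image of $x$ in $X$. The open disks of radius $r$ about $p,f(p),\dots,f^N(p)$ are embedded, and each has area $2\pi(\cosh r-1)=12\pi L$. Their areas add up to $12\pi L(N+1)>4\pi g$, which exceeds the area of $X$. So two of them meet. This means that there are $h_1,h_2\in G$ with
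\[ 0\leq\deg h_1<\deg h_2\leq N \quad\text{and}\quad \dist(h_1x,h_2x)<2r. \]
Applying \eqref{E:lip} to $h_1^{-1}$ shows that $h_1^{-1}h_2$ is small at $x$.

\p{Step 2: If $h$ and $k$ are small at $x$, then $h^{N!/\deg h}=k^{N!/\deg k}$.}
By \eqref{E:lip}, we have
\[ \dist(x,hkx)\leq\dist(x,hx)+2\dist(x,kx)+3<12r+12, \]
and likewise $\dist(x,khx)<12r+12$. The commutator $(hk)(kh)^{-1}$ has degree zero, so it lies in $\Gamma$. It takes $khx$ to $hkx$, and these points are less than $\sys(X)$ apart. It is therefore trivial, that is, $h$ and $k$ commute. Now $h^{N!/\deg h}\,k^{-N!/\deg k}$ has degree zero and commutes with $h$, so it is trivial by Lemma~\ref{L:centralizer}.

\p{Step 3: The contradiction.}
By Steps 1 and 2, we can define $z:\HH\to G$ by
\[ z(x)=h^{N!/\deg h}, \quad\text{where $h$ is any element that is small at $x$.} \]
An element that is small at $x$ is small at all nearby points. Thus $z$ is locally constant, and so it has a single value $z_0$. If $h$ is small at $x$ and $\gamma\in\Gamma$, then $\gamma h\gamma^{-1}$ is small at $\gamma x$. Hence
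\[ z_0=z(\gamma x)=\gamma\, z(x)\,\gamma^{-1}=\gamma z_0\gamma^{-1}. \]
So $z_0$ commutes with all of $\Gamma$. Since $\deg z_0=N!\neq 0$, this contradicts Lemma~\ref{L:centralizer}.
\end{proof}

This completes the proof of Theorem~\ref{T:location}.

\p{Remark on the proof.} We did not need $X$ to lie on the axis. For $g\geq2$, the same bounds hold at any point of Teichm\"uller space that some pseudo-Anosov class moves a distance at most $L/g$.

\section{Markov partitions}\label{S:markov}

Let $\phi$ be a pseudo-Anosov homeomorphism of $S=S_g$, where $g\geq2$. Its measured foliations give $S$ a Euclidean cone metric in which $\phi$ has derivative $\pm\operatorname{diag}(\lambda,\lambda^{-1})$.

A \emph{Markov partition} consists of disjoint open rectangles $R_1,\dots,R_n$ whose closures cover $S$, such that the union $\partial_v$ of their vertical sides and the union $\partial_h$ of their horizontal sides satisfy $\phi(\partial_v)\subset\partial_v$ and $\phi^{-1}(\partial_h)\subset\partial_h$. Each component of $R_i\cap\phi^{-1}(R_j)$ is a vertical strip in $R_i$ that maps onto a horizontal strip in $R_j$. The \emph{transition graph} has vertices $1,\dots,n$ and one edge $i\to j$ for each such strip. It is standard that this graph is strongly connected, and that there is a Markov partition with $n\leq 9|\chi(S)|<18g$; see \cite{BH} and \cite[Section 4]{FLM}.

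The widths and heights of the rectangles satisfy
\begin{equation}\label{E:PF}
\lambda w_i=\sum_{i\to j}w_j \quad\text{and}\quad \lambda h_j=\sum_{i\to j}h_i.
\end{equation}
We scale the two measures so that $\sum w_i=\sum h_i=1$. By the Perron--Frobenius theorem, the graph then determines $\lambda$ and all of the $w_i$ and $h_i$.

\begin{lemma}[Ham--Song]\label{L:HS}
If the transition graph has $n+\beta$ edges, then $1\leq\beta<\lambda^n$.
\end{lemma}

\begin{proof}
Since $\lambda>1$, the graph is not a cycle, so $\beta\geq1$. Number the vertices so that $w_1\leq\dots\leq w_n$. For $i<n$, some edge leaves $\{1,\dots,i\}$, so $w_{i+1}\leq\lambda w_i$ by \eqref{E:PF}. Summing the first equation in \eqref{E:PF} over $i$ now gives
\[ \beta w_1\leq\sum_j(\operatorname{indeg}(j)-1)w_j=(\lambda-1)\sum_i w_i\leq(\lambda^n-1)w_1. \qedhere \]
\end{proof}

Identify each $R_i$ with $(0,w_i)\times(0,h_i)$, preserving orientation and the two foliations. There are two ways to do this, which differ by a half turn. The outgoing edges at each vertex are then ordered from left to right, the incoming edges are ordered from bottom to top, and each edge carries the sign of the derivative of $\phi$ on its strip. The graph with these orders and signs is a \emph{geometric type} of $\phi$.

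\begin{lemma}\label{L:type}
Pseudo-Anosov homeomorphisms $\phi:S\to S$ and $\phi':S'\to S'$ with isomorphic geometric types are conjugate by an orientation-preserving homeomorphism.
\end{lemma}

\begin{proof}
Let $U=\bigcup R_i$ and $V=\bigcup_{k\in\Z}\phi^k(U)$, and define $U'$ and $V'$ similarly. We claim that $S\setminus V$ is countable. The orbit of a point of $S\setminus V$ stays in $\partial_v\cup\partial_h$, and it cannot leave $\partial_v$ once it has entered. So it lies entirely in $\partial_v$, or lies entirely in $\partial_h$, or meets the finite set $\partial_h\cap\phi^{-1}(\partial_v)$. The first case accounts for at most $2n$ points, because $\phi^k(\partial_v)$ is a union of $2n$ segments whose lengths tend to zero as $k\to\infty$. The second case is symmetric, and the claim follows.

The geometric type determines the sizes of the rectangles, the positions of the strips, and the map on each strip. Thus the identity in coordinates is a homeomorphism $H:U\to U'$ with $H\phi=\phi'H$ on $U\cap\phi^{-1}(U)$. The maps
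\[ (\phi')^kH\phi^{-k}:\phi^k(U)\to(\phi')^k(U'), \qquad k\in\Z, \]
are orientation-preserving local isometries. They all agree with $H$ on $\bigcap_k\phi^k(U)$, which is dense by Baire's theorem. They therefore fit together into a local isometry $V\to V'$, and the same construction applied to $H^{-1}$ gives its inverse. Deleting a countable set from a Euclidean cone surface does not change the path distance between the remaining points. So our map extends to an isometry $S\to S'$, which conjugates $\phi$ to $\phi'$ by continuity.
\end{proof}

\section{Counting short geodesics I}

We now use Lemmas~\ref{L:HS} and~\ref{L:type} to bound $|\G_g(L)|$ from above by a polynomial in $g$.

\begin{proof}[Proof of Theorem~\ref{T:count}]
Since $\G_1(L)$ is finite, we may assume $g\geq2$. Let $B=\lceil e^{18L}\rceil$. Given $\phi$ with $\log\lambda\leq L/g$, choose a Markov partition with $n<18g$ rectangles. By Lemma~\ref{L:HS}, the transition graph has $n+\beta$ edges, where $1\leq\beta\leq B$.

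Call a vertex \emph{plain} if it has one incoming and one outgoing edge. Since
\[ \sum_j(\operatorname{indeg}(j)-1)=\sum_j(\operatorname{outdeg}(j)-1)=\beta, \]
the number of vertices that are not plain is between $1$ and $2B$. Suppressing the plain vertices leaves a directed graph with at most $2B$ vertices and $3B$ edges. Each of its edges is a chain of at most $18g$ original edges. A half turn of the rectangle at a plain vertex changes the signs of the two adjacent edges and nothing else. We can therefore arrange that every edge in a chain, except perhaps the last, is positive.

The geometric type is now determined by the smaller graph, with its orders and one sign per edge, together with the lengths of the chains. The number of possibilities for the former is some constant $C(L)$, and for the latter it is at most $(18g)^{3B}$. By Lemma~\ref{L:type}, we have $|\G_g(L)|\leq C(L)(18g)^{3B}$.
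\end{proof}

\section{Counting short geodesics II}

To prove Theorem~\ref{T:count2}, we write down many short geodesics and distinguish them by their actions on homology. We use Penner's construction \cite{Pe1}, as stated in \cite[Section 2.1]{SS}.

\begin{theorem}\label{T:penner}
Let $\{a_i\}$ and $\{b_j\}$ be multicurves that together fill a closed surface. Any product of the Dehn twists $T_{a_i}$ and $T_{b_j}^{-1}$ in which all of them appear is pseudo-Anosov. Its dilatation is the spectral radius of its action on the vector space with basis $\{a_i\}\cup\{b_j\}$, where the twist about a curve $\gamma$ takes each basis element $\delta$ to $\delta+i(\gamma,\delta)\gamma$.
\end{theorem}

\p{The surfaces.} Fix $n\geq4$ and set $c=\lfloor n/2\rfloor$. A \emph{block} is a list of five labels
\[ (c,\ c,\ c+u,\ c+v,\ c), \]
where the \emph{parameter} $u$ is an integer prime to $n$ with $1\leq u\leq n/4$. We allow three kinds: A, with $v=u$; B, with $v=0$; and C, with $v=-u$. Concatenate $m$ blocks to obtain labels $s_t$ indexed by $t\in\Z/k$, where $k=5m$. Note that $0<s_t<n$ and $|s_t-s_{t'}|\leq n/2$. Define a second cyclic order on $\Z/k$ by interchanging the third and fourth positions in each block of kind B or C, and let $t^+$ be the successor of $t$ in this order.

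Take a unit square for each $(i,t)\in\Z/n\times\Z/k$. Glue them by translations, so that the right and upper neighbors of $(i,t)$ are
\[ \sigma(i,t)=(i,t+1) \quad\text{and}\quad \tau(i,t)=(i+s_t-s_{t^+},\,t^+). \]
The resulting closed oriented surface $S$ has $n$ horizontal and $n$ vertical cylinders. We index their core curves $a_i$ and $b_j$ so that $a_i$ crosses $b_{i+s_t}$ in the square $(i,t)$. For any of the parameters $u$, both $a_i$ and $a_{i+u}$ cross $b_{i+c+u}$, so $S$ is connected.

\begin{lemma}\label{L:genus}
If $S$ has genus $g$, then $g-1$ is a sum over the blocks, in which blocks of kinds A, B, and C contribute $2n-2$, $2n-1$, and $n$, respectively.
\end{lemma}

\begin{proof}
The vertices of $S$ correspond to the cycles of $\kappa=\tau^{-1}\sigma^{-1}\tau\sigma$, so $2g-2$ is $nk$ minus the number of cycles. Number the positions in one block from $1$ to $5$. In all cases $\kappa$ fixes each $(i,5)$. For kind A, it takes $(i,t)$ to $(i-u,t)$ when $t=1,4$ and to $(i+u,t)$ when $t=2,3$. This gives $n+4$ cycles in all. For kinds B and C, it acts by
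\begin{align*}
(i,1)&\mapsto(i+u-2v,\,4), & (i,4)&\mapsto(i-u,\,3),\\
(i,3)&\mapsto(i+v-u,\,1), & (i,2)&\mapsto(i+u+v,\,2).
\end{align*}
This gives $n+2\gcd(n,u+v)$ cycles in all, which is $n+2$ for kind B and $3n$ for kind C. Subtracting from $5n$ and halving gives the lemma.
\end{proof}

\p{The maps.} The rule $(i,t)\mapsto(i+1,t)$ defines a symmetry $\rho$ of $S$ of order $n$. Set $\phi=T_{a_0}T_{b_0}^{-1}\rho$.

\begin{lemma}\label{L:map}
The class $\phi$ is pseudo-Anosov, with $\lambda^{n/2}\leq k^2+2$. For fixed $n$, its conjugacy class determines the set of differences $s_t-s_{t'}$.
\end{lemma}

\begin{proof}
Write $p(x)=\sum_t x^{s_t}=\sum_j e_jx^j$, so that $e_0=e_n=0$. The curve $a_i$ crosses $b_{i+j}$ exactly $e_j$ times, and all crossings have the same sign. The intersection matrix is thus circulant, with eigenvalues $p(\zeta)$ for $\zeta^n=1$. These are nonzero, since more than half of the labels equal $c$. Hence the $2n$ curves are linearly independent in $H_1(S;\R)$; let $W$ be their span. They are in minimal position and cut $S$ into disks, so they fill. Since
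\[ \phi^n=T_{a_0}T_{b_0}^{-1}\cdots T_{a_{n-1}}T_{b_{n-1}}^{-1}, \]
Theorem~\ref{T:penner} shows that $\phi$ is pseudo-Anosov.

After reversing all of the $b_j$ if necessary, the action on $W$ is the one in Theorem~\ref{T:penner}. So $\lambda$ is the leading eigenvalue of $\phi|_W$, and for $1\leq j\leq n$ we have
\[ \phi(a_{j-1})=a_j+e_{n-j}b_0 \quad\text{and}\quad \phi(b_{j-1})=b_j+e_ja_0. \]
These relations present $W$ as an $\R[x]$-module, with $x$ acting as $\phi$. Eliminating all generators except $a_0$ and $b_0$ leaves the relations $(x^n-1)a_0=p(x)b_0$ and $(x^n-1)b_0=x^np(1/x)a_0$. The characteristic polynomial of $\phi|_W$ is therefore
\[ P(x)=(x^n-1)^2-x^n\,p(x)\,p(1/x). \]
From $P(\lambda)=0$ we obtain
\[ \lambda^n-2+\lambda^{-n}=\sum_{t,t'}\lambda^{s_t-s_{t'}}\leq k^2\lambda^{n/2}, \]
and so $\lambda^{n/2}\leq k^2+2$.

Finally, $\phi^n$ acts trivially on $H_1(S;\R)/W$, while $P(\zeta)=-|p(\zeta)|^2\neq0$ whenever $\zeta^n=1$. So $P$ is obtained from the characteristic polynomial of $\phi$ on $H_1(S;\R)$ by deleting all factors $x-\zeta$ with $\zeta^n=1$. The conjugacy class thus determines $P$, and hence also $p(x)p(1/x)=\sum x^{s_t-s_{t'}}$.
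\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count2}]
Let $g$ be large and set $n=\lceil(g-1)/(4d)\rceil$. Then $g-1=4dn-j$ with $0\leq j<4d$, so $g-1$ is a sum of $2d$ terms from $\{2n-2,2n-1,2n\}$. Replace each $2n$ with $n+n$. By Lemma~\ref{L:genus}, we obtain a list of $m$ kinds of blocks, with $2d\leq m\leq4d$, for which $S$ has genus $g$ whatever the parameters.

Since $k\leq20d$ and $g\leq5dn$, Lemma~\ref{L:map} shows that every choice of parameters gives an element of $\G_g(L)$, where
\[ L=10d\log(400d^2+2). \]
For large $n$, Chebyshev's estimate gives more than $\sqrt n$ primes that are at most $n/4$ and do not divide $n$. So there are at least $n^{m/2}\geq n^d$ choices of parameters. Each parameter is one of the at most $400d^2$ differences $s_t-s_{t'}$. By Lemma~\ref{L:map}, a given conjugacy class therefore arises from at most $(400d^2)^{4d}$ choices.

It follows that there are $C>0$ and $g_0$, depending only on $d$, with $|\G_g(L)|\geq Cg^d$ for all $g\geq g_0$. We can take $Q_d(g)=C(g^d-g_0^d)$.
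\end{proof}

\end{document}
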